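\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\title{A short proof of global existence and uniqueness\\ for the price formation model of Lasry \& Lions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Caffarelli, Markowich and Pietschmann that the price formation model of Lasry \& Lions has a unique global smooth solution on the real line. The price is the zero of an explicit solution of the heat equation. Divided by the heat kernel, this solution is strictly decreasing in space, so the price is well defined and smooth by one-variable calculus. Uniqueness follows from a periodicity argument. No local existence theory, Hopf lemma, analyticity or zero number theorem is needed. We also recover the behaviour of the price for large times.

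\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte et autonome du th\'eor\`eme d'existence globale et d'unicit\'e de Caffarelli, Markowich et Pietschmann pour le mod\`ele de Lasry \& Lions. Le prix est le z\'ero d'une fonction calorique explicite, dont le quotient par le noyau de la chaleur est strictement d\'ecroissant en espace. L'unicit\'e d\'ecoule d'un argument de p\'eriodicit\'e. Nous retrouvons aussi le comportement du prix en temps long.
\end{abstract}

\section{Introduction}

This note deals with the free boundary problem by which Lasry and Lions \cite{LL} model the price $p(t)$ of a good traded at a transaction cost $a>0$. Buyers lie to the left of the price and vendors to its right. The difference $f$ of their densities obeys
\begin{align}
 f_t-f_{xx}&=\lambda(t)\bigl(\delta_{p(t)-a}-\delta_{p(t)+a}\bigr),\qquad x\in\R,\ t>0,\label{eq:pde}\\
 \lambda(t)&=-f_x(p(t),t),\qquad f(p(t),t)=0,\label{eq:fb}\\
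 f(\cdot,0)&=f_I,\qquad p(0)=p_0,\label{eq:init}
\end{align}
where $\delta_c$ is the Dirac mass at $x=c$. The datum $f_I$ is bounded and integrable, and
\[
 \text{(A1)}\qquad f_I>0\ \text{ on }(-\infty,p_0),\qquad f_I(p_0)=0,\qquad f_I<0\ \text{ on }(p_0,\infty).
\]
After a translation we may take $p_0=0$.

Short-time results, and results on bounded intervals, can be found in \cite{CMW,CGGK,GG,MMPW}. Global existence and uniqueness on the line are due to Caffarelli, Markowich and Pietschmann \cite[Theorem 2.2]{CMP}. They turn $f$ into a solution $F$ of the heat equation by summing translates. They then study the zero set of $F$ using analyticity, the Hopf lemma, the maximum principle and far-field estimates, and they draw on the local theory of \cite{MMPW}. The later treatment \cite{MTW} of a more general model relies on Angenent's zero number theorem \cite{A}.

We keep from \cite{CMP} the initial datum of $F$ and the formula giving $f$ in terms of $F$, and we simplify the argument in two places. First, the whole study of the zero set is replaced by the fact that $F$ divided by the heat kernel is monotone. This is the classical monotone likelihood ratio device, cf.\ \cite{KR}. Second, we never transform an unknown solution by a series. Uniqueness comes from a sum of two terms, which solves the heat equation as observed in \cite{BCMW} for a kinetic version of the model, followed by a periodicity argument.

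By a \emph{solution} on $[0,T)$, $0<T\le\infty$, we mean a pair $(f,p)$ with the following properties. The function $p$ is continuous on $[0,T)$ and $p(0)=0$. The function $f$ is continuous on $\R\times(0,T)$, is bounded on $\R\times(0,T')$ for each $T'<T$, and tends to $f_I$ in $\Lloc(\R)$ as $t\to0$. Finally, \eqref{eq:pde} holds in the sense of distributions with $\lambda\in\Lloc(0,T)$, and \eqref{eq:fb} holds for $0<t<T$. The last condition makes sense because $f$ solves the heat equation, and is therefore smooth, in the open strip
\[
 S=\{(x,t):\ 0<t<T,\ |x-p(t)|<a\}.
\]
No sign is imposed on $f$ or $\lambda$ for $t>0$.

We write $g^\pm=\max(\pm g,0)$, $L=\partial_t-\partial_x^2$ and $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and we call $g$ \emph{caloric} if $Lg=0$. Only three textbook facts on the heat equation are used, cf.\ \cite[\S2.3]{E}, \cite[\S4.4]{H}. Caloric distributions are smooth. If $|g_I(x)|\le C(1+|x|)$, then $G(\cdot,t)*g_I$ is caloric, is bounded on bounded sets, and tends to $g_I$ in $\Lloc$ as $t\to0$. A bounded caloric function on $\R\times(0,T')$ that tends to $0$ in $\Lloc$ as $t\to0$ vanishes identically.

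\section{Solution by the Heat Equation}

In this section we write down the solution and show that there is no other. As in \cite{CMP}, let
\begin{equation}\label{eq:FI}
 F_I(x)=\sum_{n=0}^\infty f_I^+(x+na)-\sum_{n=0}^\infty f_I^-(x-na).
\end{equation}
By (A1) the two sums are locally finite and equal $F_I^+$ and $F_I^-$ respectively. Moreover $|F_I(x)|\le\|f_I\|_\infty(1+|x|/a)$ and
\begin{equation}\label{eq:props}
 xF_I(x)<0\ \text{ for }x\ne0,\qquad F_I=f_I\ \text{ on }(-a,a),\qquad f_I^\pm(x)=F_I^\pm(x)-F_I^\pm(x\pm a).
\end{equation}
We define the caloric functions
\[
 F(\cdot,t)=G(\cdot,t)*F_I,\qquad u(x,t)=F(x,t)-F(x+a,t).
\]
By \eqref{eq:props}, $u$ is the convolution of $G$ with $u_I(x)=f_I^+(x)+f_I^-(x+a)$. Hence $u$ is bounded and positive.

\begin{lemma}\label{lem:zero}
For each $t>0$ the function $F(\cdot,t)$ has exactly one zero $P(t)$. It is positive to the left of $P(t)$ and negative to the right, and $F_x(P(t),t)<0$. Moreover $P\in C^\infty((0,\infty))$ and $P(t)\to0$ as $t\to0$.
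\end{lemma}

\begin{proof}
Since $yF_I(y)<0$ for $y\neq0$, the quotient $H=F/G$ satisfies
\[
 H(x,t)=\int_\R e^{(2xy-y^2)/4t}F_I(y)\,dy,\qquad
 H_x(x,t)=\frac1{2t}\int_\R e^{(2xy-y^2)/4t}\,yF_I(y)\,dy<0.
\]
Let $0<\varepsilon\le x$ and $0<t\le\tau$. Dropping the negative contribution of $y>\varepsilon$, we get
\[
 H(x,t)\le\int_{-\infty}^0e^{-y^2/4\tau}F_I(y)\,dy-\int_0^\varepsilon e^{xy/4t}|F_I(y)|\,dy .
\]
The right-hand side tends to $-\infty$ as $x/t\to\infty$. So $H(x,t)<0$ for fixed $t$ and large $x$, and $H(\varepsilon,t)<0$ for fixed $\varepsilon$ and small $t$. Replacing $F_I(y)$ by $-F_I(-y)$ gives the opposite signs at $-x$ and $-\varepsilon$. Hence the decreasing function $H(\cdot,t)$ has exactly one zero $P(t)$, and $|P(t)|<\varepsilon$ for small $t$. At this zero $F_x=GH_x<0$, so $P$ is smooth by the implicit function theorem.
\end{proof}

The Dirac masses arise when a caloric function is cut along a curve on which it vanishes. This computation underlies \cite{CMP}; we need it for curves that are merely continuous.

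\begin{lemma}\label{lem:cut}
Let $p$ be continuous on $(0,T)$. Let $g$ be continuous on $\R\times(0,T)$ and caloric in $S$, with $g(p(t),t)=0$. Put $\lambda(t)=-g_x(p(t),t)$. Then
\[
 L(g\one_{x<p})=\one_{x<p}\,Lg-\lambda\delta_p,\qquad L(g\one_{x>p})=\one_{x>p}\,Lg+\lambda\delta_p .
\]
\end{lemma}

\begin{proof}
Off the graph of $p$ there is nothing to prove, so we work in $S$, where $Lg=0$. The function $h=g\one_{x<p}$ is locally Lipschitz, because a segment on which the indicator changes value meets the graph, where $g=0$. The graph is a null set, so $h_t=g_t\one_{x<p}$ and $h_x=g_x\one_{x<p}$ as distributions. Integration by parts in $x$ for fixed $t$ gives $h_{xx}=g_{xx}\one_{x<p}+\lambda\delta_p$. This proves the first identity. The second follows from $g\one_{x>p}=g-h$.
\end{proof}

\begin{theorem}[Global Existence and Uniqueness]\label{thm:main}
Problem \eqref{eq:pde}--\eqref{eq:init} has a solution on $[0,\infty)$, and every solution on an interval $[0,T)$ is its restriction. For $t>0$ it is given by $p=P$ and
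\begin{equation}\label{eq:sol}
 f(x,t)=\begin{cases}
 u(x,t),& x\le p(t)-a,\\
 F(x,t),& |x-p(t)|\le a,\\
 -u(x-a,t),& x\ge p(t)+a.
 \end{cases}
\end{equation}
In particular $p\in C([0,\infty))\cap C^\infty((0,\infty))$. For $t>0$ the function $f$ is $C^\infty$ in each of the three regions, up to the curves $x=p(t)\pm a$ that carry the Dirac masses. It is positive for $x<p(t)$ and negative for $x>p(t)$, and $\lambda(t)>0$.
\end{theorem}

\begin{proof}
\emph{Existence.} Put $p=P$, $p(0)=0$, $\lambda(t)=-F_x(p(t),t)$ and
\begin{equation}\label{eq:back}
 f(x,t)=F(x,t)-F^+(x+a,t)+F^-(x-a,t).
\end{equation}
By Lemma~\ref{lem:zero}, $F^+=F\one_{x<p}$ and $F^-=-F\one_{x>p}$. So \eqref{eq:back} is the same as \eqref{eq:sol}, from which we read off \eqref{eq:fb}, the smoothness, the signs, and the boundedness on finite time intervals. Lemma~\ref{lem:cut} gives $LF^\pm=-\lambda\delta_p$, so applying $L$ to \eqref{eq:back} yields \eqref{eq:pde}. As $t\to0$, \eqref{eq:back} tends in $\Lloc$ to $F_I-F_I^+(\cdot+a)+F_I^-(\cdot-a)$, which is $f_I$ by \eqref{eq:props}.

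\smallskip
\emph{Uniqueness.} Now let $(f,p)$ be any solution on $[0,T)$. Put $b=f\one_{x<p}$ and $v=-f\one_{x>p}$. By \eqref{eq:pde} and Lemma~\ref{lem:cut},
\[
 Lb=\lambda(\delta_{p-a}-\delta_p),\qquad Lv=\lambda(\delta_{p+a}-\delta_p).
\]
Thus $b(x,t)+v(x+a,t)$ is caloric. It is bounded for $t<T'<T$, and it tends to $u_I$ in $\Lloc$ as $t\to0$ because $p(t)\to0$. Therefore
\begin{equation}\label{eq:two}
 b(x,t)+v(x+a,t)=u(x,t)=F(x,t)-F(x+a,t).
\end{equation}
For $x\le p(t)-a$ and for $x\ge p(t)$ this gives the first and the last line of \eqref{eq:sol}.

For $p(t)-a<x<p(t)$, identity \eqref{eq:two} says that $d=f-F$ takes the same value at $(x,t)$ and at $(x+a,t)$. Now $d$ is caloric in $S$, and the translates of $S$ by multiples of $a$ form an open cover of $\R\times(0,T)$. Hence $d|_S$ extends to a caloric function on $\R\times(0,T)$ with period $a$ in $x$, bounded for $t<T'<T$. For small $t$ the period $[-a/2,a/2]$ lies inside the strip, and on it $d(\cdot,t)\to f_I-F_I=0$ in $L^1$ by \eqref{eq:props}. So the extension vanishes, and $f=F$ in $S$. In particular $F(p(t),t)=f(p(t),t)=0$, that is, $p=P$.
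\end{proof}

\begin{remark}
By \eqref{eq:two}, $f^+(x,t)+f^-(x+a,t)=u(x,t)$. Hence $f$ is bounded uniformly in time and $\|f(\cdot,t)\|_{L^1}=\|f_I\|_{L^1}$. If $f_I$ is continuous, then so is $F_I$, and \eqref{eq:back} shows that $f$ is continuous up to $t=0$. The proof of Theorem~\ref{thm:main} did not use the integrability of $f_I$.
\end{remark}

\begin{remark}
Formula \eqref{eq:sol} gives $f^\pm(x,t)=F^\pm(x,t)-F^\pm(x\pm a,t)$. Summing translates shows that \eqref{eq:FI} holds at every time, with $f$ and $F$ in place of $f_I$ and $F_I$. The correspondence between $f$ and $F$ in \cite[Theorem 2.1]{CMP} is thus a consequence of Theorem~\ref{thm:main}.
\end{remark}

\section{Asymptotic Behaviour}

This section is not needed for Theorem~\ref{thm:main}. In it we derive the asymptotics of \cite[Theorem 3.1]{CMP}, using the Riemann sum idea of that paper. By Lemma~\ref{lem:zero}, the sign of $F$ at a point tells on which side of it the price lies, so no a priori bound on $p$ is required. Let $M^\pm=\int_\R f_I^\pm$ and $E(q)=\int_q^\infty G(y,1)\,dy$.

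\begin{theorem}\label{thm:asym}
As $t\to\infty$, $p(t)/\sqrt t$ tends to the number $q_\infty$ defined by
\[
 E(q_\infty)=\frac{M^-}{M^++M^-},
\]
which is nonzero if and only if $M^+\ne M^-$. If $M^+=M^-$ and $zf_I\in L^1(\R)$, then
\[
 p(t)\to m:=\frac{1}{M^++M^-}\int_\R z|f_I(z)|\,dz .
\]
If in addition $z^2f_I\in L^1(\R)$, then $p(t)=m+O(t^{-1/2})$.
\end{theorem}

The statement in \cite{CMP} differs from this in two respects. It has $M^-/M^+$ for $E(q_\infty)$; the value above agrees with \cite[Section 4]{MTW}. It also lists no moment condition, although one is needed, see Remark~\ref{rem:mom}.

\begin{proof}
Let $K(x,t)=\sum_{n\ge0}G(x+na,t)$. By \eqref{eq:FI},
\[
 F(x,t)=\int_\R K(x-z,t)f_I^+(z)\,dz-\int_\R K(z-x,t)f_I^-(z)\,dz .
\]
The midpoint rule gives $|aK(x,t)-E((x-a/2)/\sqrt t)|\le\frac{a^2}{8}\|G_{xx}(\cdot,t)\|_{L^1}=C/t$. Hence, uniformly in $x$,
\begin{equation}\label{eq:exp}
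 aF(x,t)=\int_\R E\Bigl(\frac{x-z-a/2}{\sqrt t}\Bigr)f_I^+(z)\,dz-\int_\R E\Bigl(\frac{z-x-a/2}{\sqrt t}\Bigr)f_I^-(z)\,dz+O(1/t).
\end{equation}
By dominated convergence, $aF(q\sqrt t,t)\to(M^++M^-)E(q)-M^-$ for each $q\in\R$. The limit is positive for $q<q_\infty$ and negative for $q>q_\infty$. Together with $E(0)=\frac12$, this proves the first claim.

Now let $M^+=M^-$ and $zf_I\in L^1(\R)$. Write $E(s)=\frac12-s/\sqrt{4\pi}+R(s)$. The function $R$ is odd and strictly increasing, and $|R(s)|\le C\min(|s|,s^2)$. For $|x-m|\le1$ and $t\ge1$, \eqref{eq:exp} becomes
\begin{equation}\label{eq:exp2}
 a\sqrt t\,F(x,t)=\frac{M^++M^-}{\sqrt{4\pi}}\,(m-x)+r(x,t),
\end{equation}
where
\[
 |r(x,t)|\le C\rho(t),\qquad \rho(t)=\int_\R\min\Bigl(1+|z|,\frac{(1+|z|)^2}{\sqrt t}\Bigr)|f_I(z)|\,dz .
\]
By dominated convergence $\rho(t)\to0$, and $\rho(t)=O(t^{-1/2})$ if $z^2f_I\in L^1(\R)$. For a large constant $C'$ and all large $t$, \eqref{eq:exp2} shows that $F(\cdot,t)$ has opposite signs at $m\pm C'\rho(t)$. Hence $|p(t)-m|\le C'\rho(t)$.
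\end{proof}

\begin{remark}\label{rem:mom}
The first moment is needed to define $m$, and it does not suffice for the rate. Suppose that $M^+=M^-$, $z^2f_I^+\in L^1(\R)$, and $f_I^-(z)=z^{-5/2}$ for large $z$. The remainder $r$ contains the term $-\sqrt t\int_{x+a/2}^\infty R((z-x-a/2)/\sqrt t)f_I^-(z)\,dz$, and the rest of it is $O(t^{-1/2})$. Keeping only $z>2\sqrt t$, we see that this term is at most $-ct^{-1/4}$ for large $t$, with $c>0$. Taking $x=p(t)$ in \eqref{eq:exp2} gives $m-p(t)\ge c't^{-1/4}$ for large $t$, with $c'>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988) 79--96.

\bibitem{BCMW} M. Burger, L. Caffarelli, P. Markowich, M.-T. Wolfram, On a Boltzmann type price formation model, Proc. R. Soc. A 469 (2013); arXiv:1302.5650.

\bibitem{CMP} L.A. Caffarelli, P.A. Markowich, J.-F. Pietschmann, On a price formation free boundary model by Lasry and Lions, C. R. Acad. Sci. Paris, Ser. I 349 (2011) 621--624. Statements are quoted from arXiv:1105.1121.

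\bibitem{CMW} L.A. Caffarelli, P.A. Markowich, M.-T. Wolfram, On a price formation free boundary model by Lasry and Lions: the Neumann problem, C. R. Acad. Sci. Paris, Ser. I 349 (2011) 841--844.

\bibitem{CGGK} L. Chayes, M.d.M. Gonz\'alez, M.P. Gualdani, I. Kim, Global existence and uniqueness of solutions to a model of price formation, SIAM J. Math. Anal. 41 (2009) 2107--2135.

\bibitem{E} L.C. Evans, Partial Differential Equations, 2nd ed., American Mathematical Society, 2010.

\bibitem{GG} M.d.M. Gonz\'alez, M.P. Gualdani, Asymptotics for a free boundary model in price formation, Nonlinear Anal. 74 (2011) 3269--3294.

\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.

\bibitem{KR} S. Karlin, H. Rubin, The theory of decision procedures for distributions with monotone likelihood ratio, Ann. Math. Statist. 27 (1956) 272--299.

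\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math. 2 (2007) 229--260.

\bibitem{MMPW} P.A. Markowich, N. Matevosyan, J.-F. Pietschmann, M.-T. Wolfram, On a parabolic free boundary equation modeling price formation, Math. Models Methods Appl. Sci. 19 (2009) 1929--1957.

\bibitem{MTW} P.A. Markowich, J. Teichmann, M.-T. Wolfram, Parabolic free boundary price formation models under market size fluctuations, Multiscale Model. Simul. 14 (2016) 1211--1237; arXiv:1603.04786.

\end{thebibliography}

\end{document}
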